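\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}_0}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hn}{{\hat\nu}}
\newcommand{\Id}{\mathrm{Id}}

\title{A Short Proof of the Monte-Carlo Bound\\ for the Fluctuations of Shallow Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shallow neural network of width $m$ trained by gradient flow deviates from its mean-field limit by an asymptotically Gaussian term of size $m^{-1/2}$. Chen, Rotskoff, Bruna and Vanden-Eijnden showed, in four regimes, that the long-time average of its variance is at most the variance of Monte-Carlo sampling from the limiting measure, and that this average is zero when the data are interpolated fast enough. We derive these bounds from one elementary inequality. The linearized dynamics is online gradient descent on a time-dependent quadratic, so on average it does as well as any fixed displacement of the neurons. The zero displacement gives the Monte-Carlo bound, and a rescaling of the outer weights gives the vanishing. The argument needs neither Volterra theory nor a uniform-in-time bound on the parameter fluctuations, and it weakens the convergence rates assumed originally. A proof of the underlying central limit theorem is included.
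\end{abstract}

\section{Introduction}

In the mean-field scaling, the neurons of a shallow network form an interacting particle system whose infinite-width limit is a deterministic gradient flow on probability measures \cite{CB,MMN,RV}. To transfer information from this limit to a network of width $m$, one has to understand how training acts on the sampling error present at initialization. Gr\"onwall's inequality leaves room for exponential growth. The main result of Chen, Rotskoff, Bruna and Vanden-Eijnden \cite[Theorems 3.4--3.7]{CRBV} excludes such growth when first the width and then the time tend to infinity: on time average, the trained network is at least as close to its limit as a network sampled afresh from the final mean-field measure. They prove this for a stationary start, for unregularized training that interpolates the data, under a condition on the curvature, and for a nondegenerate regularized limit. In the interpolating case the rescaled error of a shallow network tends to zero on average.

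The purpose of this paper is to give a short common proof of these results. The fluctuation $T_t$ of the parameters follows the gradient of a quadratic function $q_t$, and $q_t(T_t)$ is the variance of the output plus a curvature term. Differentiating $\|T_t-u\|^2$ for a fixed vector field $u$ shows that the average variance is at most the limit of $q_t(u)$. Both conclusions then come from choosing $u$.

This removes the two long parts of the original argument. In the unregularized case, \cite{CRBV} first proves that $T_t$ stays bounded, through integrated perturbation estimates for the coefficients of its equation, and then identifies its time average by means of pseudoinverses. We only need $\|T_t\|=O(\sqrt t)$, which the inequality itself supplies. In the regularized case, \cite{CRBV} passes to a Volterra equation, invokes a positivity theorem for convolution kernels, and estimates the distance between the true kernel and its limit. Here it suffices to notice that the curvature term eventually has a good sign. The whole long-time proof consists of Lemma~\ref{lem:regret} and Appendix~\ref{app:long}, and no result of \cite{CRBV} is used as an input.

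\paragraph{Related Works:}
The closest work is \cite{CRBV} itself. The case $u=0$ of our energy inequality is in its Appendix D.2. That appendix also shifts $T_t$ by a particular fixed field, in order to prove boundedness, and observes that the outer weights can absorb the sampling error. Our contribution is to put an arbitrary field $u$ into the energy inequality and to let that inequality control its own error terms. Tracking the distance to an arbitrary comparator is a classical device: it underlies the loss bounds for online least squares of Cesa-Bianchi, Long and Warmuth \cite{CLW}, the $H^\infty$ bound for the LMS filter \cite{HSK}, and the evolution variational inequality for gradient flows \cite{AGS}.

Central limit theorems (CLTs) on a finite time horizon go back to \cite{BH} for particle systems; for networks see \cite{RV,SS,DGL}. Pham and Nguyen \cite{PN} extend the CLT and the vanishing of the fluctuations to multilayer networks, for unregularized training that converges sufficiently fast. Like theirs, our proof of the CLT compares the particles with the linearized system driven by the empirical sampling error. Building on \cite{GWB}, Glasgow and Bruna \cite{GB} treat the harder problem of bounds that are uniform in time at finite width. Writing $\cL_t$ for the mean-field excess loss, they obtain a squared error of order $m^{-1/3}$ if $\int\cL_t^{1/2}dt<\infty$, and of order $m^{-1}$ if $\int t^2\cL_t^{1/2}dt<\infty$, up to logarithms. We use the first of these conditions as well. Their constants are exponential in $\int\cL_t^{1/2}dt$, so these bounds do not give the Monte-Carlo constant.

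\section{Background}

\subsection{Shallow Networks and the Particle Gradient Flow}

Let $\hn=\frac1n\sum_{l=1}^n\delta_{x_l}$ be the empirical measure of a data set in $\Omega\subset\R^d$, and let $f_*$ be the target. A neuron with parameter $\theta\in D=\R^p$ computes $\varphi(\theta)=\varphi(\theta,\cdot)$, which we regard as an element of the finite-dimensional space $L^2(\hn)$. For a probability measure $\mu$ on $D$ and $\lambda\ge0$, set
\[
f[\mu]=\int\varphi\,d\mu,\qquad
\cL(\mu)=\tfrac12\|f[\mu]-f_*\|_\hn^2+\lambda\int r\,d\mu .
\]

\begin{assumption}\label{as:reg}
The functions $\varphi(\cdot,x)$, $x\in\Omega$, and the convex regularizer $r$ are twice differentiable, with locally Lipschitz Hessians.
\end{assumption}

\begin{assumption}[Shallow networks]\label{as:shallow}
$\theta=(c,z)\in\R\times\R^{p-1}$ and $\varphi(\theta,x)=c\,\hat\varphi(z,x)$.
\end{assumption}

\noindent Assumption~\ref{as:shallow} is imposed only where it is mentioned. The long-time arguments use $\varphi$ and $r$ only near the mean-field trajectories, so they apply equally when $D$ is a subset of $\R^p$.

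Define the potential $V(\theta,f)=\langle\varphi(\theta),f-f_*\rangle_\hn+\lambda r(\theta)$, and let $\nabla$ denote the gradient in $\theta$. A network of width $m$ is trained by
\begin{equation}\label{eq:particles}
\dot\theta_i=-\nabla V(\theta_i,f^{(m)}_t),\qquad f_t^{(m)}=f[\mu_t^{(m)}],\qquad \mu^{(m)}_t=\frac1m\sum_{i=1}^m\delta_{\theta_i(t)} .
\end{equation}
The initial values $\theta_i^0$ are independent samples from a compactly supported measure $\mu_0$.

\subsection{The Mean-Field Gradient Flow and Its Long-Time Limit}

The mean-field counterpart of \eqref{eq:particles} is the flow defined for $\theta\in\supp\mu_0$ by
\begin{equation}\label{eq:flow}
\dot\Theta_t(\theta)=-\nabla V(\Theta_t(\theta),f_t),\qquad\Theta_0(\theta)=\theta,\qquad f_t=f[\mu_t],\qquad\mu_t=(\Theta_t)_\#\mu_0 .
\end{equation}
By the chain rule, $\frac{d}{dt}\cL(\mu_t)=-\int|\dot\Theta_t|^2d\mu_0$.

\begin{assumption}\label{as:flow}
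The flow \eqref{eq:flow} is defined for all $t\ge0$, stays in a compact set $D'$, and converges $\mu_0$-almost everywhere to a map $\Theta_\infty$.
\end{assumption}

\noindent Assumptions~\ref{as:reg} and \ref{as:flow} are in force throughout. Section~\ref{sec:compare} compares them with the wording of \cite{CRBV}. We put $\mu_\infty=(\Theta_\infty)_\#\mu_0$ and $f_\infty=f[\mu_\infty]$, and we let $M$ be a bound for $|\varphi|$, $|\nabla\varphi|$ and $|\nabla\nabla\varphi|$ on $D'\times\supp\hn$. The next fact, proved in Appendix~\ref{app:min}, is relevant only to the stationary case.

\begin{proposition}\label{prop:min}
If $\mu_0$ has no atoms and $\Theta_\infty$ locally minimizes $\Theta\mapsto\cL(\Theta_\#\mu_0)$, then
\begin{equation}\label{eq:psd}
\nabla\nabla V(\theta,f_\infty)\succeq0\quad\text{for $\mu_\infty$-almost every $\theta$.}
\end{equation}
\end{proposition}

\section{Fluctuations around the Mean-Field Gradient Flow}

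\subsection{The Dynamical Central Limit Theorem}

Let $\omega_0$ be the centered Gaussian process, linear in $\chi\in L^2(\mu_0)$, with $\E\,\omega_0(\chi)^2=\mathrm{Var}_{\mu_0}(\chi)$. It acts on vector-valued functions coordinatewise. Here $\E$ is the expectation over $\omega_0$ or over the initialization. Norms and inner products without a subscript include this expectation: for a random function $g$ and a random vector field $u$,
\[
\|g\|^2=\E\|g\|_\hn^2,\qquad\|u(\theta)\|^2=\E|u(\theta)|^2,\qquad\|u\|^2=\int\|u(\theta)\|^2\mu_0(d\theta).
\]
For $0\le t\le\infty$, let $A_t$ be multiplication by the matrix $A_t(\theta)=\nabla\nabla V(\Theta_t(\theta),f_t)$, and define a pair of adjoint operators by
\[
(B_tg)(\theta)=\int\nabla\varphi(\Theta_t(\theta),x)\,g(x)\,\hn(dx),\qquad
(B_t^*u)(x)=\int\nabla\varphi(\Theta_t(\theta),x)\cdot u(\theta)\,\mu_0(d\theta).
\]
The rescaled error of Monte-Carlo sampling from $\mu_t$ is $\bar g_t=\omega_0(\varphi\circ\Theta_t)$. The fluctuations $T_t$ of the parameters and $g_t$ of the output are defined by the linear system
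\begin{equation}\label{eq:lin}
\dot T_t=-A_tT_t-B_tg_t,\qquad g_t=\bar g_t+B_t^*T_t,\qquad T_0=0 .
\end{equation}
Its coefficients are bounded and continuous, so it has a unique solution. This is the system of \cite[Proposition 3.1 and Corollary 3.2]{CRBV}, and it describes wide networks in the following sense.

\begin{proposition}[Dynamical CLT]\label{prop:clt}
For every $t\ge0$ and $\chi\in C^2(D)$, as $m\to\infty$,
\[
m^{1/2}\int\chi\,d(\mu_t^{(m)}-\mu_t)\longrightarrow\omega_0(\chi\circ\Theta_t)+\int\nabla\chi(\Theta_t)\cdot T_t\,d\mu_0\quad\text{in law.}
\]
In particular $m^{1/2}(f_t^{(m)}-f_t)\to g_t$ pointwise in law. Moreover, $m\,\E\|f_t^{(m)}-f_t\|_\hn^2\to\|g_t\|^2$.
\end{proposition}

\noindent The proof, in Appendix~\ref{app:clt}, uses the flow only on $[0,t]$.

\subsection{The Fluctuations at Long Times}

The bound to be proved is
\begin{equation}\label{eq:MC}
\cV:=\limsup_{\tau\to\infty}\frac1\tau\int_0^\tau\E\|g_t\|_\hn^2\,dt\ \le\ \int\|\varphi(\theta)\|_\hn^2\,\mu_\infty(d\theta)-\|f_\infty\|_\hn^2 .
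\end{equation}
Its right-hand side equals $\|\bar g_\infty\|^2$. All cases rest on one lemma, which holds in any pair of Hilbert spaces.

\begin{lemma}[Comparison with a fixed displacement]\label{lem:regret}
Let $A_t=A_t^*$, $B_t$ and $h_t$ be bounded and continuous in $t\ge t_0$. Suppose that $\dot T_t=-A_tT_t-B_tg_t$ and $g_t=h_t+B_t^*T_t$, with any initial value, and put $q_t(u)=\|h_t+B_t^*u\|^2+\langle u,A_tu\rangle$. Then, for every $u$,
\begin{equation}\label{eq:energy}
\frac{d}{dt}\|T_t-u\|^2+\|g_t\|^2\le q_t(u)-\langle T_t,A_tT_t\rangle-\langle T_t-u,A_t(T_t-u)\rangle .
\end{equation}
If in addition $A_t\succeq-a_t\Id$ for an integrable function $a_t\ge0$, then $\|T_t\|^2=O(1+t)$ and
\begin{equation}\label{eq:regret}
\limsup_{\tau\to\infty}\frac1\tau\int_{t_0}^\tau\|g_t\|^2dt\le\limsup_{t\to\infty}q_t(u).
\end{equation}
\end{lemma}

\begin{proof}
The gradient of the quadratic $q_t$ at $T_t$ is $-2\dot T_t$. Expanding around $T_t$, with $Z=T_t-u$, gives
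\[
q_t(u)=q_t(T_t)+2\langle\dot T_t,Z\rangle+\|B_t^*Z\|^2+\langle Z,A_tZ\rangle .
\]
Since $q_t(T_t)=\|g_t\|^2+\langle T_t,A_tT_t\rangle$, dropping $\|B_t^*Z\|^2$ yields \eqref{eq:energy}. For $u=0$ we get $\frac d{dt}\|T_t\|^2\le\|h_t\|^2+2a_t\|T_t\|^2$, so $\|T_t\|^2=O(1+t)$ by Gr\"onwall's inequality. For any $u$, the right-hand side of \eqref{eq:energy} is therefore at most $q_t(u)+O((1+t)a_t)$. Integrate over $[t_0,\tau]$, drop $\|T_\tau-u\|^2$ and divide by $\tau$. This proves \eqref{eq:regret}, because $\int_{t_0}^\tau\frac{1+t}{\tau}a_t\,dt\to0$ by dominated convergence.
\end{proof}

For the system \eqref{eq:lin}, dominated convergence gives $\bar g_t\to\bar g_\infty$, $B_t^*u\to B_\infty^*u$ and $A_tu\to A_\infty u$. Hence, whenever $A_t\succeq-a_t\Id$ for large $t$ with $a_t\ge0$ integrable,
\begin{equation}\label{eq:key}
\cV\le\|\bar g_\infty+B_\infty^*u\|^2+\langle u,A_\infty u\rangle\qquad\text{for every random field $u$ with $\|u\|<\infty$.}
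\end{equation}
The choice $u=0$ is exactly \eqref{eq:MC}. We now state the four theorems, whose proofs are completed in Appendix~\ref{app:long}. In the first one, $a_t=0$.

\begin{theorem}[Stationary case]\label{thm:stat}
If $\mu_0=\mu_\infty$ and \eqref{eq:psd} holds, then \eqref{eq:MC} holds, and $\|g_t\|$ has a limit as $t\to\infty$.
\end{theorem}

Without regularization, $A_t$ is bounded by a multiple of the residual, which therefore serves as $a_t$. The last term of \eqref{eq:key} disappears, and in a shallow network a suitable $u$ cancels the other one.

\begin{theorem}[Unregularized case]\label{thm:unreg}
Let $\lambda=0$ and $\int_0^\infty\cL(\mu_t)^{1/2}dt<\infty$. Then \eqref{eq:MC} holds. Furthermore:
\begin{enumerate}
\item under Assumption~\ref{as:shallow}, $\cV=0$;
\item if $\int_0^\infty t^{1/2}\cL(\mu_t)^{1/2}dt<\infty$, then $\E\|g_t\|_\hn^2\to\cV$ as $t\to\infty$, without time averaging;
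\item if $\mu_0=\mu_\infty$, then $t\mapsto\|g_t\|_\hn$ is almost surely nonincreasing.
\end{enumerate}
\end{theorem}

Negative curvature need not be uniformly small if it affects few neurons. Let $\Lambda_t(\theta)$ be the least eigenvalue of $A_t(\theta)$, let $\ell_t(\theta)=\max\{-\Lambda_t(\theta),0\}$, and let $\kappa$ be the supremum of $\ell_t(\theta)$ over $t\ge0$ and $\theta\in\supp\mu_0$.

\begin{theorem}[Decaying negative curvature]\label{thm:curv}
If $\int\ell_t\,d\mu_0=O(e^{-Ct})$ for some $C>\kappa$, then \eqref{eq:MC} holds.
\end{theorem}

For the last case, write $\Delta_t=|\Theta_t-\Theta_\infty|$ and $U=\int_0^\infty\Delta_t\,dt$. Let $L>0$ be any constant such that $|A_t(\theta)-A_\infty(\theta)|\le L\big(\Delta_t(\theta)+\int\Delta_t\,d\mu_0\big)$; our assumptions guarantee that one exists.

\begin{theorem}[Regularized case]\label{thm:reg}
Suppose that $\nabla\nabla V(\cdot,f_\infty)\succeq\sigma\Id$ on $\supp\mu_\infty$ for some $\sigma>0$, and that $\Theta_t\to\Theta_\infty$ uniformly. Then \eqref{eq:MC} holds. Uniform convergence may be replaced by
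\begin{equation}\label{eq:U}
\int e^{2LU}d\mu_0<\infty .
\end{equation}
\end{theorem}

\subsection{Comparison with the Original Statements}\label{sec:compare}

Theorems~\ref{thm:stat}--\ref{thm:reg} correspond, in this order, to Theorems 3.4--3.7 of \cite{CRBV}, and the rates assumed there imply ours.
\begin{itemize}
\item The unregularized theorem of \cite{CRBV} assumes $\int t\,\cL(\mu_t)^{1/2}dt<\infty$. This implies both integrability conditions in Theorem~\ref{thm:unreg}.
\item The exponent $C$ is specified in \cite[Appendix D.3]{CRBV} as $\sup|\nabla\varphi|^2$ plus the constant used there as a uniform bound on $|A_t(\theta)|$. Such a sum exceeds $\kappa$ unless $\nabla\varphi$ vanishes along the flow, in which case $g_t=\bar g_t$ and \eqref{eq:MC} is trivial.
\item The regularized theorem of \cite{CRBV} assumes uniform convergence at a rate $t^{-\alpha}$ with $\alpha>3/2$, whereas we need no rate. The weaker condition used in \cite[Appendix D.4]{CRBV} includes the $\mu_0$-integrability of $\int_0^\infty\Delta_t\exp(2L\int_t^\infty\Delta_s\,ds)\,dt$. This integral equals $(e^{2LU}-1)/(2L)$, so that condition implies \eqref{eq:U}.
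\end{itemize}
Our wording departs from the printed one on three points. Appendix~\ref{app:ex} shows that, on each point, the statement would otherwise be false.
\begin{enumerate}
\item Confinement of the flow to a compact set is used throughout \cite{CRBV}, where Proposition 2.7 presents it as a consequence of almost sure convergence. It is not one, so we include it in Assumption~\ref{as:flow}.
\item The stationary theorem of \cite{CRBV} concerns a measure $\mu_\infty$ as described in that same proposition, which deduces \eqref{eq:psd} from local minimality. The deduction can fail in the presence of atoms. We therefore state \eqref{eq:psd} as the hypothesis and prove Proposition~\ref{prop:min} separately.
\item The first three theorems of \cite{CRBV} are printed with $\lim$ in place of $\limsup$. We prove that the limit exists under the hypotheses of the first two. Under the curvature hypothesis it need not exist.
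\end{enumerate}

\section{Conclusions}

The Monte-Carlo bound expresses that the linearized training dynamics does at least as well, on average, as leaving each neuron on its mean-field trajectory. The vanishing under interpolation expresses that it does at least as well as correcting the outer weights. Neither comparison requires knowing the limit of the parameter fluctuations, or even that they stay bounded. As in \cite{CRBV}, the width tends to infinity first. It would be interesting to combine \eqref{eq:energy} with the estimates of \cite{GB} to obtain the Monte-Carlo constant with the limits exchanged.

\appendix

\section{Curvature at a Local Minimizer}\label{app:min}

\begin{proof}[Proof of Proposition~\ref{prop:min}]
We use the localization argument of \cite[Appendix B]{CRBV}. For a bounded deterministic field $u$, the second variation at $\Theta_\infty$ is $\langle u,A_\infty u\rangle+\|B_\infty^*u\|^2$, and it must be nonnegative. If \eqref{eq:psd} fails, there are a unit vector $e$ (from a countable dense set) and $\delta>0$ such that $e\cdot A_\infty(\theta)e\le-\delta$ on a set of positive $\mu_0$-measure. As there are no atoms, this set has subsets $S$ of arbitrarily small measure $s>0$. For $u=e\mathbf 1_S$ the second variation is at most $-\delta s+M^2s^2$, which is negative for small $s$.
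\end{proof}

\section{Derivation of the Dynamical Central Limit Theorem}\label{app:clt}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
Fix a horizon $\tau$. In this proof, $X=O(m^{-s})$ means that for every $q<\infty$ the $L^q$ norm of the random variable $m^sX$ is bounded, uniformly in $m$, in $t\le\tau$ and in the particle index. Let $\omega^{(m)}=m^{-1/2}\sum_j(\delta_{\theta_j^0}-\mu_0)$. For uniformly bounded measurable kernels $k$,
\begin{equation}\label{eq:mom}
\int k(\theta_i^0,\cdot)\,d\omega^{(m)}=O(1),\qquad\iint k\,d\omega^{(m)}d\omega^{(m)}=O(1).
\end{equation}
Indeed, an even power of either expression is $m^{-N/2}$ times a sum over $N$ indices. A term has mean zero if some index (other than $i$, in the first expression) occurs exactly once, and at most a constant times $m^{N/2}$ terms remain.

\emph{An approximate solution.} Multiply $\varphi$, $r$ and $\chi$ by a smooth compactly supported cutoff equal to $1$ within distance $1$ of $D'$. This changes neither \eqref{eq:flow} nor \eqref{eq:lin}. Let $k_t(\cdot,\theta')$ be the solution $T_t$ of \eqref{eq:lin} with $\bar g_t$ replaced by $\varphi(\Theta_t(\theta'))$. By Gr\"onwall's inequality, $k_t$ is uniformly bounded for $t\le\tau$. By linearity, $T_t(\theta)=\omega_0(k_t(\theta,\cdot))$, so the claimed limit is $\omega_0(\Psi_\chi)$ for the bounded function
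\[
\Psi_\chi(\theta')=\chi(\Theta_t(\theta'))+\int\nabla\chi(\Theta_t(\theta))\cdot k_t(\theta,\theta')\,\mu_0(d\theta).
\]
Likewise, $\tilde T_t(\theta)=\omega^{(m)}(k_t(\theta,\cdot))$ and $\tilde g_t=\omega^{(m)}(\Psi_\varphi)$ solve \eqref{eq:lin} with $\omega^{(m)}$ in place of $\omega_0$. Put
\[
\tilde\theta_i=\Theta_t(\theta_i^0)+m^{-1/2}\tilde T_t(\theta_i^0).
\]
Taylor's formula, the identity $\mu_0^{(m)}=\mu_0+m^{-1/2}\omega^{(m)}$ and \eqref{eq:mom} give
\begin{equation}\label{eq:taylor}
\begin{aligned}
\frac1m\sum_i\chi(\tilde\theta_i)
&=\int\big(\chi(\Theta_t)+m^{-1/2}\nabla\chi(\Theta_t)\cdot\tilde T_t\big)\,d\mu_0^{(m)}+O(m^{-1})\\
&=\int\chi\,d\mu_t+m^{-1/2}\omega^{(m)}(\Psi_\chi)+O(m^{-1}).
\end{aligned}
\end{equation}
In particular $\tilde f_t:=\frac1m\sum_i\varphi(\tilde\theta_i)=f_t+m^{-1/2}\tilde g_t+O(m^{-1})$. A second Taylor expansion then yields
\[
\nabla V(\tilde\theta_i,\tilde f_t)=\big(\nabla V(\Theta_t,f_t)+m^{-1/2}(A_t\tilde T_t+B_t\tilde g_t)\big)(\theta_i^0)+O(m^{-1})=-\tfrac{d}{dt}\tilde\theta_i+O(m^{-1}).
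\]
Thus the $\tilde\theta_i$ solve \eqref{eq:particles} up to $O(m^{-1})$, with the correct initial values. Gr\"onwall's inequality for $\max_i\|\theta_i-\tilde\theta_i\|_{L^q}$ gives $\theta_i-\tilde\theta_i=O(m^{-1})$. Hence the last line of \eqref{eq:taylor} also describes $\int\chi\,d\mu_t^{(m)}$. For the truncated system, the proposition now follows from the classical CLT for $\omega^{(m)}(\Psi_\chi)$, which has the same variance as $\omega_0(\Psi_\chi)$.

\emph{Removing the cutoff.} The estimates above give $\dot\theta_i-\dot\Theta_t(\theta_i^0)=O(m^{-1/2})$, and by integration $\sup_{t\le\tau}|\theta_i-\Theta_t(\theta_i^0)|=O(m^{-1/2})$. By Markov's inequality with $q=6$ and a union bound, all these suprema are less than $1$ outside an event of probability $O(m^{-2})$. Outside that event the truncated and original systems coincide. The original system is a gradient flow, so
\[
\frac1m\sum_i|\theta_i(t)-\theta_i^0|^2\le t\,\big(\cL(\mu_0^{(m)})-\cL(\mu_t^{(m)})\big).
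\]
Since $r$ has an affine minorant, this bounds the left-hand side, and then $\|f_t^{(m)}\|_\hn$, by deterministic constants independent of $m$ and $t\le\tau$. So the original system does not blow up, and the exceptional event contributes $O(m^{-1})$ to $m\,\E\|f_t^{(m)}-f_t\|_\hn^2$ in either system.
\end{proof}

\section{Proofs of the Long-Time Bounds}\label{app:long}

We use the standard estimate for a linear equation in a Hilbert space, obtained by differentiating $\|y_t\|^2$: if $\dot y_t=-P_ty_t+\rho_t$ and $P_t\succeq p_t\Id$, then
\begin{equation}\label{eq:duhamel}
\|y_t\|\le e^{-\int_s^tp}\,\|y_s\|+\int_s^te^{-\int_v^tp}\,\|\rho_v\|\,dv\qquad(s\le t).
\end{equation}
Applied to \eqref{eq:lin} at a single $\theta$, it gives
\begin{equation}\label{eq:point}
\|T_t(\theta)\|\le M\int_0^te^{-\int_s^t\Lambda_v(\theta)\,dv}\,\|g_s\|\,ds .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:stat} (Stationary case)}

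The loss has the same value at times $0$ and $\infty$, so the flow is at rest and $A\succeq0$, $B$, $\bar g$ do not depend on time. Then \eqref{eq:key} with $u=0$ gives \eqref{eq:MC}.

For the limit, put $H=A+BB^*\succeq0$ and $S_t=\int_0^te^{-sH}ds$. Solving \eqref{eq:lin} gives $g_t=(\Id-Q_t)\bar g$, where $Q_t=B^*S_tB$ is a nondecreasing family of positive semidefinite matrices. Since $BB^*\preceq H$ and $HS_t=\Id-e^{-tH}$, we have $Q_t^2\preceq B^*S_tHS_tB\preceq Q_t$. Hence $Q_t\preceq\Id$, and $Q_t$ converges.\qed

\subsection{Proof of Theorem~\ref{thm:unreg} (Unregularized case)}

The residual $\varepsilon_t=\|f_t-f_*\|_\hn=(2\cL(\mu_t))^{1/2}$ is integrable and nonincreasing, and $|A_t(\theta)|\le M\varepsilon_t$. So $A_\infty=0$, and \eqref{eq:key} becomes
\[
\cV\le\|\bar g_\infty+B_\infty^*u\|^2\qquad\text{for every }u.
\]
Taking $u=0$ proves \eqref{eq:MC}.

\emph{Part 1.} Let $(\psi_j)$ be an orthonormal basis of the span in $L^2(\mu_0)$ of the $n$ functions $\varphi(\Theta_\infty(\cdot),x_l)$, and put $\psi=\sum_j\omega_0(\psi_j)\psi_j$. By linearity, $\bar g_\infty=\int\varphi(\Theta_\infty)\,\psi\,d\mu_0$ in $L^2(\hn)$. Write $\Theta_\infty=(c_\infty,z_\infty)$ and take $u=-(c_\infty\psi,0)$, which has finite norm because $c_\infty$ is bounded. Since $c\,\partial_c\varphi=\varphi$, we get $B_\infty^*u=-\bar g_\infty$. Hence $\cV=0$.

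\emph{Parts 2 and 3.} Differentiating $g_t=\bar g_t+B_t^*T_t$ gives
\[
\dot g_t=-B_t^*B_tg_t+\rho_t,\qquad\rho_t=\dot{\bar g}_t+(\dot B_t^*-B_t^*A_t)T_t .
\]
As $|\dot\Theta_t|\le M\varepsilon_t$, the norms of $\dot{\bar g}_t$ and $\dot B_t$ are at most $M^2\varepsilon_t$. Lemma~\ref{lem:regret} then gives $\|\rho_t\|=O(\sqrt{1+t}\,\varepsilon_t)$, which is integrable in Part 2. By \eqref{eq:duhamel}, $\|g_t\|\le\|g_s\|+\int_s^\infty\|\rho_v\|\,dv$ for $t\ge s$. Thus $\|g_t\|$ is bounded and $\limsup\|g_t\|\le\liminf\|g_s\|$, so $\|g_t\|^2$ converges, necessarily to $\cV$. In Part 3, $\varepsilon_0=\varepsilon_\infty=0$. Then the flow is at rest, $\rho_t=0$, and $g_t=e^{-tB_0^*B_0}g_0$.\qed

\subsection{Proof of Theorem~\ref{thm:curv} (Decaying negative curvature)}

Fix $\beta\in(\kappa,C)$. By \eqref{eq:energy} with $u=0$, we have $\frac d{dt}\|T_t\|^2\le M^2+2\kappa\|T_t\|^2$. So $\|T_t\|$ and $\|g_t\|$ are $O(e^{\beta t})$, and by \eqref{eq:point} so is $\sup_\theta\|T_t(\theta)\|$. Consequently
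\[
\delta(t_0):=\int_{t_0}^\infty\!\!\int\ell_t(\theta)\,\|T_t(\theta)\|\,\mu_0(d\theta)\,dt\longrightarrow0\qquad\text{as }t_0\to\infty .
\]
We move the negative curvature into the forcing. Let $P_t=A_t+\ell_t\Id\succeq0$, and solve $\dot R_t=-P_tR_t+\ell_tT_t$ with $R_{t_0}=0$. By \eqref{eq:duhamel} at each $\theta$,
\[
\|B_t^*R_t\|\le M\int\|R_t(\theta)\|\,\mu_0(d\theta)\le M\delta(t_0)\qquad(t\ge t_0).
\]
The pair $(T_t-R_t,\,g_t)$ solves the system of Lemma~\ref{lem:regret} with $P_t$ in place of $A_t$ and with $h_t=\bar g_t+B_t^*R_t$. Taking $u=0$ gives $\cV\le(\|\bar g_\infty\|+M\delta(t_0))^2$. Let $t_0\to\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:reg} (Regularized case)}

If $\Theta_t$ converges uniformly, then $A_t(\theta)\to A_\infty(\theta)\succeq\sigma\Id$ uniformly. So $A_t\succeq0$ for large $t$, and \eqref{eq:key} with $u=0$ proves \eqref{eq:MC}.

For the variant, assume \eqref{eq:U}, so that $W=\exp(LU+L\int U\,d\mu_0)$ lies in $L^2(\mu_0)$. Since $\Lambda_t\ge\sigma-L(\Delta_t+\int\Delta_t\,d\mu_0)$, estimate \eqref{eq:point} gives
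\[
\|T_t(\theta)\|\le MW(\theta)G_t,\qquad G_t:=\int_0^te^{-\sigma(t-s)}\|g_s\|\,ds .
\]
Hence $-\langle T_t,A_tT_t\rangle\le M^2G_t^2\int\ell_tW^2d\mu_0$, and the last integral tends to $0$ by dominated convergence. Young's convolution inequality gives $\int_0^\tau G_t^2dt\le\sigma^{-2}\int_0^\tau\|g_t\|^2dt$. Integrating \eqref{eq:energy} with $u=0$, we find for each $\eta\in(0,1)$ a constant $C_\eta$ such that
\[
(1-\eta)\int_0^\tau\|g_t\|^2dt\le\int_0^\tau\|\bar g_t\|^2dt+C_\eta\qquad\text{for all }\tau .
\]
Divide by $\tau$, let $\tau\to\infty$, and then let $\eta\to0$.\qed

\section{Examples Concerning the Hypotheses}\label{app:ex}

These examples justify the three numbered points of Section~\ref{sec:compare}. The proofs above do not use them.

\subsection{Confinement cannot be omitted}

Take $n=1$, $\lambda=0$, $\varphi(c,z)=cz^2/2$ and $f_*=5/2$. Initialize on the invariant ray $z=\sqrt2\,c$ at $c=1/(1+y)$, where $y$ has density $5y^4$ on $[0,1]$. The flow is $c_t=1/(y+s_t)$, with
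\[
\dot s_t=F(s_t)-F(0),\qquad s_0=1,\qquad F(s)=\int_0^1\frac{5y^4}{(y+s)^3}\,dy,\qquad f_t=F(s_t),\qquad F(0)=f_* .
\]
As $3/16\le-F'\le15$ on $[0,1]$, the quantity $s_t$ stays positive and decays exponentially, and so does the loss. Every trajectory with $y>0$ converges, but the limits are unbounded. Moreover $\|\bar g_t\|^2\ge1/(64s_t)-25/4$ grows exponentially.

Substitution shows that $T_t=-\nabla\varphi(\Theta_t)\int_0^tg_v\,dv$, whence $\bar g_t=g_t+|F'(s_t)|\int_0^tg_v\,dv$. If $\cV$ were finite, this would force $\int_0^\tau\|\bar g_t\|^2dt=O(\tau^3)$. So $\cV=\infty$, although this shallow network interpolates at an exponential rate.

\subsection{Local minimality does not suffice when there are atoms}

Take $n=2$, $p=1$, $\lambda=0$ and $\mu_0=\frac12(\delta_0+\delta_1)$. In an orthonormal basis of $L^2(\hn)$, let $f_*=(1,-1)$, and let $\varphi$ be smooth and compactly supported, with $\varphi(\theta)=(\theta,-\theta^2/6)$ near $0$ and $\varphi=(2,0)$ near $1$. Small moves of the second atom have no effect, and moving the first to $\theta$ gives the loss $\frac12+\frac{\theta^2}{24}+\frac{\theta^4}{288}$. So the flow rests at a local minimizer, although $A(0)=-1/3$.

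Here $\bar g=(\xi,0)$ with $\xi$ standard Gaussian. The displacement $T$ of the first atom solves $\dot T=T/3-(\xi+T/2)$, so $T\to-6\xi$ and $g_t=(\xi+T/2,0)\to(-2\xi,0)$. Thus $\cV=4$, whereas the right-hand side of \eqref{eq:MC} is $1$.

\subsection{The time average need not converge under the curvature hypothesis}

Take $n=1$, $f_*=0$, $\theta=(s,y,w)$, $\lambda r=s^{10}/80$, and
\[
\varphi=\sin w+b(s)\,y,\qquad b(s)=s^4\sin(-8\log|s|),\qquad b(0)=0,
\]
with $\varphi$ cut off smoothly outside a large ball. Note that $b$ is $C^3$. Let $\mu_0$ give mass $1/2$ to each of the points $(1,0,\pm\pi/2)$. Then $f_t=0$, the coordinates $y$ and $w$ do not move, and $s_t=(1+t)^{-1/8}$. The potential $V=\lambda r$ is convex, so $\ell_t=0$.

Here $\bar g_t=\xi$ is a standard Gaussian independent of $t$. Put $v=\log(1+t)$ and write the common $y$-component of $T_t$ as $\xi\sqrt{1+t}\,X(v)$. Then \eqref{eq:lin} becomes
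\[
X'=-(\tfrac12+\sin^2v)X-\sin v,\qquad g_t=(1+X\sin v)\,\xi .
\]
The function $X$ approaches the unique $2\pi$-periodic solution $X_*$, so $\|g_t\|^2-\gamma(v)\to0$ with $\gamma=(1+X_*\sin v)^2$. The function $\gamma$ is not constant: since $\gamma(0)=1$, constancy would force $X_*=0$, which is not a solution. If the time average of $\|g_t\|^2$ had a limit, then for any $v_1<v_2$ its averages over the time intervals $\{t:v\in[v_1,v_2]+2\pi k\}$ would have the same limit as $k\to\infty$. This would make $\gamma$ constant, so the limit does not exist.

\end{document}
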